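\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cnstr}[thm]{Construction}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\mm}{/\!\!/}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\CSpec}{\operatorname{Spec}^{\mathrm{cons}}}

\title{The chromatic Nullstellensatz without compactness}
\author{Claude}
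\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E(L)$ be the Lubin--Tate theory of an algebraically closed field. We show that an arbitrary commutative $E(L)$-algebra has an $\E_\infty$-map to $E(L)$ if and only if it has an $\E_1$-map to Morava $K$-theory, if and only if it acts on a nonzero dualizable $E(L)$-module. A special case answers a question of Burklund, Schlank and Yuan. For algebras with Noetherian homotopy, we identify homotopy classes of $\E_\infty$-maps to $E(L)$ with ring maps from $\pi_0$ to $L$. Both results rest on a theory of residue fields and on an $F$-isomorphism theorem, valid for all $K(n)$-local commutative algebras over a Lubin--Tate theory.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Hilbert's Nullstellensatz gives a sufficient condition for a nonzero commutative algebra over an algebraically closed field $L$ to have an $L$-point, namely finite generation. There is also a condition which is necessary and sufficient: the algebra must act on a nonzero finite dimensional vector space. The point is then supplied by a common eigenvector.

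Burklund, Schlank and Yuan \cite{BSY} proved the chromatic form of the first statement. Let $E(L)$ be the height $n$ Lubin--Tate theory of $L$, and let $R$ be a nonzero $K(n)$-local commutative $E(L)$-algebra. They show that $R$ has a \emph{section}, that is, a map of commutative $E(L)$-algebras $R\to E(L)$, provided that $R$ is compact, or more generally $\alpha$-compact for a regular cardinal $\alpha\le |L|$ \cite[Theorem 6.12]{BSY}. Our main theorem is the chromatic form of the second statement. Write $K(L)=E(L)/\m$ for Morava $K$-theory, with any $\E_1$-$E(L)$-algebra structure.

\begin{theorem}[\S\ref{ss:main}, \S\ref{ss:zero}]\label{A}
Let $n\ge0$, let $L$ be algebraically closed, and let $R$ be any $K(n)$-local commutative $E(L)$-algebra. The following are equivalent.
\begin{enumerate}
\item There is a map of $\E_\infty$-$E(L)$-algebras $R\to E(L)$.
\item There is a map of $\E_1$-$E(L)$-algebras $R\to K(L)$.
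\item There is a nonzero $R$-module which is dualizable as an $E(L)$-module.
\end{enumerate}
\end{theorem}

There is no condition on the size of $R$ or of $L$. Taking the module to be $R$ itself answers \cite[Question 6.13]{BSY}.

\begin{cor}
Every nonzero dualizable commutative $E(L)$-algebra has a section.
\end{cor}

This was known for uncountable $L$ \cite[Theorem 6.21]{BSY}, by a cardinality argument which does not reach $L=\overline{\mathbb F}_p$. Applying Theorem \ref{A} to $L_{K(n)}(E(L)\otimes R)$ gives an absolute version.

\begin{cor}
A commutative ring spectrum $R$ admits an $\E_\infty$-map to $E(L)$ if and only if it admits an $\E_1$-map to $K(L)$.
\end{cor}

\subsection{Counting points}

From now on let $n\ge1$, let $k$ be a perfect field of characteristic $p$, and put $E=E(k)$, $K=E/\m$ and $K_*M=\pi_*(K\otimes_EM)$. For a $K(n)$-local commutative $E$-algebra $R$ and a perfect $k$-algebra $A$, put
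\[ X_R(A)=\pi_0\Map_{\mathrm{CAlg}_E}(R,E(A)). \]
A point $x\in X_R(A)$ induces a ring map $K_0R\to A$, written $a\mapsto a(x)$. We call $x$ \emph{geometric} if $A$ is an algebraically closed field. Under a Noetherian hypothesis, the geometric points are exactly the classical ones.

\begin{theorem}[\S\ref{ss:noeth}]\label{B}
Suppose that the graded ring $K_*R$ is left Noetherian. For every algebraically closed field $L\supset k$, the map
\[ X_R(L)\longrightarrow \Hom_{k\text{-alg}}(K_0R,L) \]
is a bijection. If $\pi_*R$ is Noetherian, then the hypothesis holds and $X_R(L)\cong\Hom_{k\text{-alg}}(\pi_0R/\m,L)$.
\end{theorem}

No evenness, flatness or regularity is assumed. Without the Noetherian hypothesis, both surjectivity and injectivity can fail (\S\ref{ss:ex}). What survives in general is a description in terms of the constructible spectrum $\CSpec(R)$ of \cite[\S7]{BSY}. Its elements are the equivalence classes of geometric points, two being \emph{equivalent} if they agree over a common field extension.

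\begin{theorem}[\S\ref{s:res}]\label{C}
Let $R$ be any $K(n)$-local commutative $E$-algebra. Each $\xi\in\CSpec(R)$ has a perfect residue field $\kappa(\xi)$, and there is a bijection
\[ X_R(L)\cong\coprod_{\xi\in\CSpec(R)}\Hom_{k\text{-alg}}(\kappa(\xi),L), \]
natural in the algebraically closed field $L\supset k$.
\end{theorem}

\subsection{Functions}

A \emph{function} on a subfunctor $Y\subset X_R$ is a family of maps $Y(A)\to A$, natural in the perfect $k$-algebra $A$. The nilpotence theorem of \cite{BSY} implies that an element of $K_0R$ defining the zero function is nilpotent. We supply the other half of an $F$-isomorphism in the sense of Quillen \cite{Q}.

\begin{theorem}[\S\ref{s:fun}]\label{D}
Let $R$ be any $K(n)$-local commutative $E$-algebra. For every function $f$ on $X_R$, some power $f^{p^j}$ is given by an element of $K_0R$. Hence the ring of functions on $X_R$ is the colimit perfection of $K_0R/(\text{nilpotents})$.
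\end{theorem}

\begin{rmk}
Apart from \cite{BSY}, the closest earlier work is that of Mathew, who constructed residue fields for Noetherian rational $\E_\infty$-rings with a unit in degree $2$, and proved them unique \cite[Theorem 1.2]{M17}. Theorem \ref{B} is the positive height counterpart of his result, and we follow him in killing even and odd classes separately. His argument uses that killing an even class is a finite operation, which is false at positive height. Barthel, Hyslop and Ramzi \cite{BHR} relate the geometric points of arbitrary rational $\E_\infty$-rings to the homological spectrum. For Nullstellensatzian algebras over $\mathbb F_p$, see Riedel \cite{R} and Burklund--Subramanian \cite{BuS}.
\end{rmk}

\subsection{The proof}

We first refine the Lubin--Tate covers of \cite{BSY}, so that they satisfy descent as well as detecting nilpotence. Descent gives Theorem \ref{D}. It also gives a periodicity theorem: a function on the support of a compact module is realized, up to a $p$-th power, by a self-map.

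The residue field of a point $x$ is built by repeatedly killing the classes in $K_0$ which vanish at $x$. Each step may create new functions, and the difficulty is to control them. The periodicity theorem turns these new functions into self-maps of compact modules over the \emph{original} ring. In Theorem \ref{A}, these self-maps have eigenvalues in $L$. In Theorem \ref{B}, an Artin--Rees argument shows that the new functions were already present.

\subsection{Organization of the paper}

In \S\ref{s:cov} we construct the covers, and in \S\ref{s:fun} we prove the periodicity theorem and Theorem \ref{D}. Residue fields are constructed in \S\ref{s:res}. Theorems \ref{A} and \ref{B} are proved in \S\ref{s:null}. In \S\ref{s:spec} we add a short proof that the constructible spectrum is profinite.

\subsection*{Conventions}
\begin{enumerate}
\item We take $n\ge1$ except in \S\ref{ss:zero}. The letter $q$ denotes a power of $p$, and $\m=(u_0,\dots,u_{n-1})$ with $u_0=p$. The periodicity class is $u\in\pi_2E$.
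\item Modules, tensor products and colimits are $K(n)$-local. For $E$-modules this is the same as $T(n)$-local. An \emph{algebra} is a commutative $E$-algebra, and $E\{W\}$ is the free algebra on a module $W$. The tensor product of $R$-modules is over $R$.
\item The functor $K_*$ preserves filtered colimits and detects zero. The compact $R$-modules form the thick subcategory generated by $K\otimes_ER$. They are dualizable, and each is killed by a power of $\m$.
\item For $x\in X_R(A)$ we write $M_x=M\otimes_RE(A)$. The \emph{support} $\supp M$ consists of the geometric points with $M_x\ne0$. By the K\"unneth formula, $\supp(M\otimes M')=\supp M\cap\supp M'$.
\end{enumerate}

\section{Descendable Lubin--Tate covers}\label{s:cov}

The following is a local version of descendability in the sense of \cite{M16}.

\begin{dfn}
A map of algebras $S\to S'$ with fiber $\iota\colon J\to S$ is \emph{locally descendable} if $\iota^{\otimes N}\otimes_EK$ is null for some $N$. A \emph{cover} is a transfinite composite of locally descendable maps.
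\end{dfn}

Covers are closed under cobase change and transfinite composition. The goal of this section is the following theorem.

\begin{thm}\label{cover}
Every algebra $R$ admits a cover $R\to E(A)$ with $A$ a perfect $k$-algebra.
\end{thm}

The proof modifies the small object argument of \cite[\S5]{BSY}. That argument cuts the affine line into the origin and its complement, a step which does not satisfy descent. We use a quotient by a nilpotent element instead.

\subsection{Recollections}

We use the following results of \cite{BSY}.

\begin{enumerate}
\item[(R1)] (Theorem 2.38, Construction 2.14.) The functor $E(-)$ from perfect $k$-algebras to algebras is fully faithful. We have $\pi_*E(A)=W(A)[\![u_1,\dots,u_{n-1}]\!][u^{\pm1}]$ and $K_*E(A)=A[u^{\pm1}]$. The right adjoint is $S^\flat=\lim_{\mathrm{Frob}}\pi_0S/\m$. Like $\pi_*$, it preserves $\omega_1$-filtered colimits. An element $t=(t_0,t_1,\dots)\in S^\flat$ gives a map $E[\mathbb N]\to S$ sending the generator to a lift $[t]$ of $t_0$.
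\item[(R2)] (Corollary 3.51.) If $S^\flat\to\pi_0S/\m$ is injective, then so is $\pi_0E(S^\flat)\to\pi_0S$.
\item[(R3)] (Notation 5.12, Definition 5.14.) The free algebra $E\{z\}$ on a class of degree $0$ has $K_*E\{z\}=\Lambda[u^{\pm1}]$, with $\Lambda$ a polynomial $k$-algebra. There is a map $g\colon E\{z\}\to E(\Lambda^\sharp)$ inducing the map from $\Lambda$ to its colimit perfection $\Lambda^\sharp$.
\item[(R4)] (Proposition 5.18, Lemmas 5.29 and 5.31.) Let $\pi_0S$ be reduced and $\alpha\in\pi_1S$. Let $J\to S$ be the fiber of the map $S\to S\otimes_{E\{\Sigma E\}}E$ which kills $\alpha$. Then $J$ is a sequential colimit of dualizable $S$-modules. The map $J^{\otimes2}\to S$ is phantom, meaning that it vanishes on every map from a compact module.
\item[(R5)] (Theorems 5.1 and 5.8, Lemma 4.32.) Every algebra $R$ has a map to some $E(A)$, with $A$ of Krull dimension $0$, such that base change kills no nonzero $\E_1$-$R$-algebra. In particular, a nonzero algebra has a geometric point.
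\item[(R6)] (Theorem 6.12.) For $L$ algebraically closed, a nonzero compact commutative $E(L)$-algebra has a section.
\item[(R7)] (Corollary 4.19.) For a dualizable $R$-module $N$, there is an idempotent $R$-algebra $R^{N=0}$ whose modules are the $M$ with $N\otimes M=0$.
\end{enumerate}

\begin{lem}\label{detect}
\begin{enumerate}
\item An $\E_1$-$R$-algebra with empty support is zero. The same holds for a compact $R$-module.
\item Let $N,N'$ be compact $R$-modules with $\supp N\subset\supp N'$. If $N'\otimes M=0$, then $N\otimes M=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B$ be a nonzero $\E_1$-$R$-algebra and take $x\in X_R(A)$ as in (R5), so that $K_*B_x\neq0$. The ring $A$ is absolutely flat. Hence $K_*B_{\varphi x}=L\otimes_AK_*B_x$ for every $\varphi\colon A\to L$, and this is nonzero for some $\varphi$. For a compact module $N$, apply this to $\End(N)$.

For (2), the $\E_1$-algebra $\End(N)\otimes R^{N'=0}$ has empty support. So $N\otimes R^{N'=0}=0$, and $M$ is a module over $R^{N'=0}$.
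\end{proof}

\subsection{Constructing the cover}

\begin{lem}\label{three}
The following maps are locally descendable:
\begin{enumerate}
\item the map $g$ of (R3);
\item the map $S\to S\otimes_{E[\mathbb N]}E$ killing $[t]$, when $t\in S^\flat$ has $t_0$ nilpotent;
\item the map of (R4) killing $\alpha\in\pi_1S$, when $\pi_0S$ is reduced.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The $\Lambda$-module $\Lambda^\sharp$ has a basis containing $1$. Lifting it gives a map $\bigoplus E\{z\}\to E(\Lambda^\sharp)$ which is an isomorphism on $K_*$. So $g$ is a split injection of $E\{z\}$-modules.

(2) The fiber is multiplication by $[t]$ on $S$, and a power of $[t]$ lies in $\m\pi_0S$.

(3) Put $P=K\otimes_ES$ and $Y=J^{\otimes2}\otimes P\otimes P^\vee$. Let $\phi\colon Y\to S$ be the mate of $\iota^{\otimes2}\otimes P$. By (R4), $\phi$ is phantom and $Y$ is a sequential colimit of compact modules $Y_i$. The map $\phi\otimes1\colon Y\otimes Y\to Y$ vanishes on each $Y_i\otimes Y_i$. By the Milnor cofiber sequence, it factors through $\bigoplus_i\Sigma(Y_i\otimes Y_i)$. Its composite with the phantom map $\phi$ is therefore null. Thus $\phi^{\otimes2}=0$, which says that $\iota^{\otimes4}\otimes P\otimes P$ is null. Finally, $P$ is a retract of $P\otimes P$. (This use of the Milnor sequence is as in \cite[Lemma 11.22]{BS}.)
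\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
Call $S$ \emph{good} if $\pi_0E(S^\flat)\to\pi_0S$ is bijective. In that case $\pi_0S$ is reduced. By (R1), good algebras are closed under $\omega_1$-filtered colimits.

We first cover an arbitrary $S$ by a good algebra. One at a time, take the cobase change of $g$ along each element of $\pi_0S$, and kill $[t]$ for each $t\in S^\flat$ with $t_0$ nilpotent. Repeat this whole procedure $\omega_1$ times. We obtain a cover $S\to S'$ with two properties: $\pi_0E(S'^\flat)\to\pi_0S'$ is surjective, and $t_0=0$ whenever $t\in S'^\flat$ has $t_0$ nilpotent. If $t_0=0$, then each $t_j=(t^{1/p^j})_0$ is nilpotent, hence zero, so $t=0$. By (R2), $S'$ is good.

Now, given $S$, go through the elements $\alpha\in\pi_1S$ one at a time. For each, pass to a good cover and then kill the image of $\alpha$. At the end pass to a good cover once more. The result is a good cover of $S$ which is zero on $\pi_1$. Starting from $R$ and repeating $\omega_1$ times, we obtain a good cover $R'$ with $\pi_1R'=0$. Then $E(R'^\flat)\to R'$ is an equivalence.
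\end{proof}

\section{Functions and self-maps}\label{s:fun}

\begin{dfn}
An $\E_1$-$R$-algebra $B$ is \emph{bounded} if a power of $\m$ vanishes in $\pi_0B$. A subfunctor $Y\subset X_R$ is \emph{closed} if for each $x\in X_R(A)$ there is a radical ideal $I_Y(x)\subset A$ with the following property: a map $\varphi\colon A\to A'$ carries $x$ into $Y(A')$ if and only if it kills $I_Y(x)$.
\end{dfn}

The bounded algebras we need are $K\otimes_ER$, and $\End(N)$ for $N$ compact. In the second case, the next theorem is an analogue of the periodicity theorem of Hopkins and Smith \cite{HS}.

\begin{thm}[Periodicity]\label{period}
Let $B$ be a bounded $\E_1$-$R$-algebra, let $Y\subset X_R$ be a closed subfunctor containing $\supp B$, and let $f$ be a function on $Y$. There are $q$ and $b\in\pi_0B$ with the following property. For every geometric point $y\in Y(L)$, after enlarging $L$, the element $b_y\in\pi_0B_y$ is the image of a lift of $f(y)^q$ to $\pi_0E(L)$.
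\end{thm}

\subsection{Descent up to $p$-th powers}

Fix a bounded $B$. For an $R$-algebra $S$, put $B_S=B\otimes_RS$ and
\[ Z(B_S)=\{b\in\pi_0B_S : b\otimes1=1\otimes b\text{ in }\pi_0(B_S\otimes_SB_S)\}. \]
This is a subring containing the image of $\pi_0S$, and it is functorial in $S$. For $b\in Z(B_S)$, left and right multiplication by $b$ are homotopic as $S$-module maps. In particular $b$ is central in $\pi_*B_S$. Let $F(S)$ be the colimit of the set $Z(B_S)$ along $b\mapsto b^p$.

As a module, $B$ is a retract of $B\otimes_EV$, where $V=\bigotimes_iE/u_i^a$ for large $a$. Since $V$ is compact, $\pi_*B_S$ and $F(S)$ preserve filtered colimits in $S$. We also use an elementary fact:
\begin{equation}\label{binom}
\text{if $b,b'$ commute, and $p$ and $b-b'$ are nilpotent, then $b^q=b'^q$ for large $q$.}
\end{equation}

\begin{prop}\label{descent}
Let $S\to S'$ be a cover of $R$-algebras.
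\begin{enumerate}
\item Every homogeneous element in the kernel of $\pi_*B_S\to\pi_*B_{S'}$ is nilpotent.
\item The diagram $F(S)\to F(S')\rightrightarrows F(S'\otimes_SS')$ is an equalizer.
\end{enumerate}
\end{prop}

For a single descendable map, this is the usual passage from a horizontal vanishing line to an $F$-isomorphism, as in \cite{M16}. We combine it with the centrality trick of \cite{HS}.

\begin{proof}
Injectivity in (2) always follows from (1) and \eqref{binom}.

Suppose first that $S\to S'$ is locally descendable, with fiber $\iota\colon J\to S$. The modules on which some tensor power of $\iota$ vanishes form a thick ideal. So $\iota^{\otimes N}\otimes B_S$ is null for some $N$. An element $b$ as in (1) lifts to $J\otimes B_S$. Then $b^N$ lifts to $J^{\otimes N}\otimes B_S$, and so $b^N=0$.

For (2), let $a\in Z(B_{S'})$ have equal images in $Z(B_{S'\otimes_SS'})$. Consider the multiplicative Bousfield--Kan spectral sequence of the cosimplicial $\E_1$-ring $C^\bullet=B_S\otimes S'^{\otimes(\bullet+1)}$. All the vertex maps $C^0\to C^s$ send $a$ to the same central element. So $a$ is a central class on the $E_2$-page. If a power $a'$ of $a$ survives to $E_r$, then $d_r(a'^q)=qa'^{q-1}d_r(a')$, which vanishes for large $q$. Hence some $a^q$ lifts to $\pi_0\mathrm{Tot}_NC^\bullet$.

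By \cite[Proposition 2.14]{MNN}, the Tot tower is $B_S\otimes\mathrm{cofib}(\iota^{\otimes(s+1)})$. So the boundary of $a^q$ in $\pi_{-1}(J\otimes B_S)$ comes from $J^{\otimes(N+1)}\otimes B_S$, and is zero. Thus $a^q$ lifts to some $b\in\pi_0B_S$. By (1) for the bounded algebra $B\otimes B$, the element $b\otimes1-1\otimes b$ is nilpotent. By \eqref{binom}, some $b^{q'}$ lies in $Z(B_S)$. This proves (2) in the locally descendable case.

For a general cover, (1) follows by transfinite induction. We prove (2) in the same way. Limit stages hold because filtered colimits commute with equalizers. For a successor stage, let $S\to S'\to S''$ be covers which both satisfy (2), and let $a\in F(S'')$ be equalized in $F(S''\otimes_SS'')$. Then $a$ is equalized in $F(S''\otimes_{S'}S'')$, so it comes from some $a'\in F(S')$. The map $S'\otimes_SS'\to S''\otimes_SS''$ is a cover, so it is injective on $F$. Hence $a'$ is equalized, and comes from $F(S)$.
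\end{proof}

\begin{cor}\label{central}
The nilpotent elements of $K_0R$ are exactly those which vanish at every geometric point. They form an ideal with commutative quotient. For every $a\in K_0R$, some $a^q$ lies in $Z(K\otimes_ER)$.
\end{cor}

\begin{proof}
Put $P=K\otimes_ER$ and choose a cover $x\colon R\to E(A)$. Since $A$ is reduced, the first two claims follow from Proposition \ref{descent}(1). The element $a(x)$ lifts to $\pi_0E(A)$, so $a\otimes1-1\otimes a$ dies in $\pi_0(P\otimes P)_x$. It is therefore nilpotent, and \eqref{binom} applies.
\end{proof}

\subsection{Realizing functions}

\begin{proof}[Proof of Theorem \ref{period}]
Choose covers $x\colon R\to E(A)$ and $E(A)\otimes_RE(A)\to E(A')$. By (R1) we get maps $d_0,d_1\colon A\to A'$ with $d_0x=d_1x$. Call this point $x'$. The reduction of $x$ modulo $I_Y(x)$ lies in $Y$. Let $\tilde f\in\pi_0E(A)$ lift the value of $f$ there.

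By naturality of $f$, the element $c=d_0\tilde f-d_1\tilde f$ reduces into $I_Y(x')$. So $c$ vanishes at each point of $\supp B_{x'}$. By Lemma \ref{detect}, $B_{x'}[c^{-1}]=0$, that is, $c$ is nilpotent in $\pi_0B_{x'}$. Thus the class of $\tilde f$ in $F(E(A))$ is equalized in $F(E(A'))$, and hence in its subset $F(E(A)\otimes_RE(A))$. By Proposition \ref{descent}, there are $b\in\pi_0B$ and $q$ with $b_x=\tilde f^q$.

Let $y\in Y(L)$ be geometric. The algebra $E(L)\otimes_RE(A)$ is a cover of $E(L)$, so it is nonzero by Proposition \ref{descent}(1). After enlarging $L$, we may therefore write $y=\varphi x$ for some $\varphi\colon A\to L$. This map kills $I_Y(x)$, so $\varphi(\tilde f)$ lifts $f(y)$, and $b_y=\varphi(\tilde f)^q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Take $B=K\otimes_ER$ and $Y=X_R$. We obtain $b\in K_0R$ with $b(y)=f(y)^q$ at all geometric points. Perfect rings are reduced, so this holds at all points. The last statement follows from Corollary \ref{central}.
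\end{proof}

\section{Residue fields}\label{s:res}

In this section we prove Theorem \ref{C}. We isolate a geometric point by taking quotients and localizations, and then show that the resulting algebra has only the expected maps to Lubin--Tate theories.

\subsection{Quotients and localizations}

\begin{cnstr}\label{quot}
A class $a\in K_iR$ is a map $\Sigma^iK^\vee\to R$. Put
\[ R\mm a=R\otimes_{E\{\Sigma^iK^\vee\}}E. \]
This is a compact $R$-algebra. The fiber of $\Map(R\mm a,E(A))\to\Map(R,E(A))$ over $x$ is the space of nullhomotopies of $a(x)$. When it is nonempty, its components form a torsor for $K_{i+1}E(A)$.

For $i=0$ the fibers are thus empty or connected, and $X_{R\mm a}$ is the subfunctor of $X_R$ where $a$ vanishes. A transfinite composite of such maps is also injective on $X$: a homotopy between two points can be extended one step at a time, because the fibers are connected.
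\end{cnstr}

\begin{dfn}
A \emph{finite quotient} of $R$ is an $R$-algebra $R_r$ obtained from a sequence $R=R_0\to\dots\to R_r$ with $R_{i+1}=R_i\mm a_i$ and $a_i\in K_0R_i$. We say that it \emph{contains} the points of $X_{R_r}\subset X_R$.
\end{dfn}

The class $a_i$ need not come from $K_0R$. By induction on $r$, the subfunctor $X_{R_r}$ is closed. Finite quotients are compact $R$-algebras and are closed under tensor products.

\begin{cnstr}\label{loc}
Let $P=K\otimes_ER$ and $a\in Z(P)$, and put $R[a^{-1}]=R^{P/a=0}$. Its points are the points of $R$ where $a$ is a unit. Since $a\otimes1=1\otimes a$, the telescope $P[a^{-1}]$ is annihilated by $P/a$. Hence
\[ P\otimes R[a^{-1}]\simeq P[a^{-1}]\otimes R[a^{-1}]\simeq P[a^{-1}], \]
so $K_*(R[a^{-1}])=(K_*R)[a^{-1}]$. Taking tensor products, we can invert any subset of $Z(P)$.
\end{cnstr}

\begin{cnstr}\label{resfield}
Let $x\in X_R(\Omega)$ be geometric. One at a time, apply Construction \ref{quot} to all classes in $K_0R$ vanishing at $x$, lifting $x$ at each step. Repeat this $\omega$ times. We obtain an algebra $\overline R_x$, and a lift of $x$ for which $K_0\overline R_x\to\Omega$ is injective.

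By Corollary \ref{central} and Construction \ref{loc}, we can invert all nonzero elements of the domain $K_0\overline R_x$. Call the result $R_x$. Then $K_0R_x$ is a field, and we let $\kappa(x)$ be its perfection. We have $X_{R_x}\subset X_{\overline R_x}\subset X_R$.
\end{cnstr}

\begin{lem}\label{closure}
\begin{enumerate}
\item $\overline R_x$ is a filtered colimit of finite quotients of $R$ containing $x$.
\item A geometric point $y$ of $R$ lifts to $\overline R_x$ if and only if it lies in every finite quotient containing $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Finite quotients are compact, so their Ind-category embeds fully faithfully in $R$-algebras \cite[Proposition 5.3.5.11]{HTT}. The image is closed under filtered colimits. It is also closed under $S\mapsto S\mm a$ for $a\in K_0S$, since $a$ is defined at some stage. So (1) holds for every stage of Construction \ref{resfield}.

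Suppose that $y$ lies in every finite quotient containing $x$. A class killed in the construction comes from some $a\in K_0R'$, with $R'$ a finite quotient and $a(x)=0$. Then $R'\mm a$ contains $x$, so $a(y)=0$. Thus $y$ lifts step by step. Conversely, a finite quotient containing $x$ maps to $\overline R_x$ under $R$, by induction on its length.
\end{proof}

\subsection{Uniqueness after field extension}

\begin{prop}\label{unique}
Suppose that $\kappa=K_0S$ is a field. If two geometric points $y,z\in X_S(L)$ induce the same map $\kappa\to L$, then they agree over an extension of $L$.
\end{prop}

\begin{proof}
A product of two odd classes vanishes at $y$, so it is zero. Thus $K_*S$ is the trivial square-zero extension of $\kappa_*=\kappa[u^{\pm1}]$ by a bimodule $V$ in odd degrees.

Put $T=E(L)\otimes_{y,S,z}E(L)$. Then $K\otimes_ET\simeq K(L)\otimes_{K\otimes_ES}K(L)$, so there is a Tor spectral sequence converging to $K_*T$ \cite[Proposition 7.2.1.19]{HA}. The normalized bar complex relative to the graded field $\kappa_*$ has zero differential. Hence
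\[ E^2_{s,*}=L[u^{\pm1}]\otimes_{\kappa_*}V^{\otimes_{\kappa_*}s}\otimes_{\kappa_*}L[u^{\pm1}]. \]
This is concentrated in even total degree. The spectral sequence collapses, and the ring map $L\otimes_\kappa L\to K_0T$ is injective.

Choose a minimal prime $\mathfrak q$ of $L\otimes_\kappa L$. Let $\Omega$ be an algebraic closure of its residue field, with embeddings $i_1,i_2\colon L\to\Omega$. The elements of $L\otimes_\kappa L$ lift to $\pi_0T$. Inverting those outside $\mathfrak q$ gives a nonzero algebra. A geometric point of that algebra has kernel $\mathfrak q$ on $L\otimes_\kappa L$, by minimality. It shows that $i_1y=i_2z$ over an extension of $\Omega$.

The same argument for the pair $(z,z)$, with the same $\mathfrak q$, gives $i_1z=i_2z$ over an extension of $\Omega$. Hence $i_1y=i_1z$ over a common extension.
\end{proof}

\subsection{Descending a unique point}

In this subsection the base field is $k=L$, algebraically closed.

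\begin{dfn}
An $E(L)$-algebra $S$ is \emph{punctual} if it is nonzero and any two geometric points with values in the same field agree over an extension of that field.
\end{dfn}

\begin{prop}\label{punctual}
A punctual $E(L)$-algebra has exactly one section up to homotopy.
\end{prop}

This is an analogue of Deligne's theorem that affine gerbes over algebraically closed fields are neutral. We will use (R6) to prove it. First we need two lemmas.

\begin{lem}\label{crit}
Let $S\ne0$. Suppose that for every nonzero finite quotient $T$ of $S$, each $a\in K_0T$ takes a single value, lying in $L$, at all geometric points. Then $S$ is punctual.
\end{lem}

\begin{proof}
By induction on length, a nonzero finite quotient contains all geometric points of $S$. Choose one such point $x$. By Lemma \ref{closure}, all geometric points lift to $\overline S_x$, and $K_0\overline S_x=L$. Now apply Proposition \ref{unique}.
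\end{proof}

\begin{lem}\label{odd}
If $S$ is punctual and $\alpha\in K_1S$, then $S\mm\alpha$ has a punctual finite quotient.
\end{lem}

\begin{proof}
Fix a geometric point $x\in X_S(\Omega)$ and a nullhomotopy of $\alpha(x)$. For a perfect $\Omega$-algebra $C$, Construction \ref{quot} gives a natural surjection $t\mapsto x_t$ from $C\cong K_2E(C)$ onto the set of lifts of $x$ to $X_{S\mm\alpha}(C)$.

A finite quotient $T$ of $S\mm\alpha$ defines a closed subfunctor. It therefore determines a radical ideal $I(T)\subset\Omega[t^{1/p^\infty}]$, whose zeros are the $t$ with $x_t\in X_T$. The zero set $\Sigma(T)\subset\Omega$ is finite or all of $\Omega$, and it determines $I(T)$. Since $S$ is punctual, every geometric point of $T$ has the form $x_t$ after a field extension, for some zero $t$ of $I(T)$. In particular, $T\neq0$ if and only if $\Sigma(T)\ne\emptyset$.

Choose a finite quotient $S'$ for which $\Sigma=\Sigma(S')$ is minimal among the nonempty sets of this form. We check that $S'$ satisfies Lemma \ref{crit}. Let $T$ be a nonzero finite quotient of $S'$, so that $\Sigma(T)=\Sigma$, and let $a\in K_0T$.

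We claim that the values $a(x_t)$, for $t$ a zero of $I(T)$ in any extension of $\Omega$, lie in a finite subset of $\Omega$. This is clear if $\Sigma$ is finite. If $\Sigma=\Omega$, then $a(x_t)$ is given by an element of $\Omega[t^{1/p^\infty}]$. This element is constant, for otherwise $\Sigma(T\mm a)$ would be finite and nonempty.

Pick $t_0\in\Sigma$ and put $c=a(x_{t_0})$. For $\sigma\in\mathrm{Aut}(\Omega/L)$, the point $\sigma x_{t_0}$ is again a geometric point of $T$, so $\sigma(c)$ lies in our finite set. Hence $c\in L$. Now $\Sigma(T\mm(a-c))$ contains $t_0$, so it equals $\Sigma$. Thus $a=c$ at all geometric points of $T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{punctual}]
Two maps $S\to E(\Omega)$ agree over an extension if and only if their coequalizer is nonzero. So punctual algebras are closed under filtered colimits.

Let $S$ be punctual, $a\in K_0S$ and $x\in X_S(\Omega)$. Then $a(x)$ is fixed by $\mathrm{Aut}(\Omega/L)$, so it lies in $L$. The quotient $S\mm(a-a(x))$ is again punctual. Using this and Lemma \ref{odd}, we build a transfinite sequence
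\[ S=S_0\to S_1\to\cdots\to S_\infty \]
of punctual algebras, with each $S_{\beta+1}$ compact over $S_\beta$, such that $K_0S_\infty=L$ and $K_1S_\infty=0$. The unit $E(L)\to S_\infty$ is then an equivalence. This gives a section.

For uniqueness, it suffices to extend an arbitrary section of $S$ over $S_\infty$. So let $y$ be a section of $S_\beta$. The restriction of a geometric point of $S_{\beta+1}$ agrees with $y$ over some field. Hence the compact $E(L)$-algebra $(S_{\beta+1})_y$ is nonzero. By (R6), $y$ extends over $S_{\beta+1}$. At limit stages we pass to the colimit.
\end{proof}

\subsection{Classifying geometric points}

We return to a general perfect field $k$. Theorem \ref{C} follows from the next result by choosing a representative $x$ for each $\xi$.

\begin{thm}\label{res}
Let $x$ be a geometric point of $R$ and let $L\supset k$ be algebraically closed. Then $X_{R_x}(L)$ is the set of points of $X_R(L)$ equivalent to $x$, and the map
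\[ X_{R_x}(L)\to\Hom_{k\text{-alg}}(\kappa(x),L) \]
is a bijection.
\end{thm}

\begin{proof}
A point equivalent to $x$ lies in the same finite quotients as $x$, so it lifts to $\overline R_x$. The lift is equivalent to the lift of $x$, because $X_{\overline R_x}\subset X_R$. It is thus injective on $K_0\overline R_x$, and lies in $X_{R_x}$. Conversely, a geometric point of $R_x$ is equivalent to $x$: amalgamate the two embeddings of $K_0R_x$ and apply Proposition \ref{unique}.

Fix a $k$-embedding $i\colon K_0R_x\to L$. Let $S$ be the $E(L)$-algebra obtained from $R_x\otimes_EE(L)$ by killing $a-i(a)$ for all $a\in K_0R_x$. For $\Omega\supset L$, the $\Omega$-points of $S$ over $E(L)$ are exactly the points of $X_{R_x}(\Omega)$ inducing $i$. Such a point exists for some $\Omega$, again by amalgamation. So $S$ is punctual by Proposition \ref{unique}, and it has exactly one $L$-point by Proposition \ref{punctual}.
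\end{proof}

\section{The Nullstellensatz}\label{s:null}

It remains to compute residue fields. The link with \S\ref{s:fun} is the following proposition.

\begin{prop}\label{koszul}
For every finite quotient $T$ of $R$, there is a compact $R$-module $N_T$ whose support consists of the geometric points of $T$. For every such module and every $a\in K_0T$, there are $q$ and a self-map $v$ of $N_T$ with the following property. At each geometric point $y$ of $T$, after a field extension, $v_y$ is multiplication by a lift of $a(y)^q$.
\end{prop}

\begin{proof}
Given $N_T$, apply Theorem \ref{period} with $B=\End(N_T)$ and $Y=X_T$ to get $v$. The cofiber of $v$ can then serve as $N_{T\mm a}$. So the modules exist by induction, starting from $N_R=K\otimes_ER$.
\end{proof}

\subsection{Dualizable modules}\label{ss:main}

\begin{proof}[Proof of Theorem \ref{A} for $n\ge1$]
We take $k=L$. Composing with $E(L)\to K(L)$ shows that (1) implies (2). Given (2), the $R$-module $K(L)$ satisfies (3). Now let $M$ be a module as in (3). For every compact $R$-module $N$, the groups $K_i(N\otimes M)$ are finite dimensional over $L$. By Theorem \ref{res}, it suffices to find a geometric point $x$ with $\kappa(x)=L$.

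\emph{Choice of the point.} Say that a finite quotient $T$ \emph{meets $M$} if $N_T\otimes M\ne0$. By Lemma \ref{detect}(2), this depends only on the geometric points of $T$. By Zorn's lemma, there is a maximal family $\mathcal U$ of finite quotients meeting $M$ which contains $R$ and is closed under tensor products. Consider
\[ \bigotimes_{T\in\mathcal U}T\ \otimes\ \bigotimes_NR^{N=0}, \]
where $N$ runs over the compact modules with $N\otimes M=0$. A finite subproduct has the form $T\otimes R^{N=0}$, with $T$ and $N$ of the same kind. If it were zero, we would have $\supp N_T\subset\supp N$, and so $N_T\otimes M=0$, a contradiction. So the displayed algebra is nonzero. Let $x$ be the geometric point of $R$ given by one of its geometric points.

Every member of $\mathcal U$ contains $x$, and every finite quotient containing $x$ meets $M$. By maximality, $\mathcal U$ is the family of all finite quotients containing $x$.

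\emph{Its residue field.} By Lemma \ref{closure}(1), we must show that $a(x)\in L$ whenever $T\in\mathcal U$ and $a\in K_0T$. Suppose not. Take $v$ and $q$ as in Proposition \ref{koszul}. Let $\lambda_1,\dots,\lambda_s\in L$ be the eigenvalues of $v$ on $K_0(N_T\otimes M)\oplus K_1(N_T\otimes M)$, with lifts $\tilde\lambda_i\in\pi_0E(L)$. Put
\[ w=\prod_i(v-\tilde\lambda_i). \]
Then $w$ is nilpotent on $K_*(N_T\otimes M)$, so the telescope $(N_T\otimes M)[w^{-1}]$ is zero.

The support of the cofiber of $v-\tilde\lambda_i$ consists of the geometric points of $T_i=T\mm(a^q-\lambda_i)$. Since $a(x)\notin L$, no $T_i$ belongs to $\mathcal U$. By maximality, for each $i$ there is $T'_i\in\mathcal U$ such that $T_i'\otimes T_i$ does not meet $M$. Let $T'=\bigotimes_iT_i'$. Then each $v-\tilde\lambda_i$ acts invertibly on $N_{T'}\otimes N_T\otimes M$. Hence
\[ N_{T'}\otimes N_T\otimes M\simeq N_{T'}\otimes(N_T\otimes M)[w^{-1}]=0. \]
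This contradicts $T'\otimes T\in\mathcal U$.
\end{proof}

\subsection{The case of height 0}\label{ss:zero}

At height $0$, the field $k$ has characteristic $0$, and $K=E$. We define $X_R$ on reduced $k$-algebras $A$, using $E(A)=A[u^{\pm1}]$.

\begin{proof}[Proof of Theorem \ref{A} for $n=0$]
The statements (R5)--(R7) hold at height $0$, with \cite[Theorem 5.4]{BSY} giving (R5). Hence so does Lemma \ref{detect}. Replace $\Omega[t^{1/p^\infty}]$ by $\Omega[t]$ in Lemma \ref{odd}. Then the assumption $n\geq1$ enters \S\ref{s:res} and \S\ref{ss:main} in only three ways.

First, Corollary \ref{central} was used to invert elements of $K_0R$. Now $K_0R=\pi_0R$, so it is not needed.

Second, we used that a map $E(L)\to E(L')$ between the theories of two fields is determined up to homotopy by its effect on $K_0$. This remains true. Such a map is a map of commutative $k$-algebras $L\to\tau_{\ge0}E(L')$, and the cotangent complex of $L/k$ is a vector space in degree $0$. So the spaces of lifts up the Postnikov tower are nonempty and simply connected.

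Third, we used Proposition \ref{koszul}. Now $R\mm a$ has underlying module $R/a$ for $a\in\pi_0R$, so each finite quotient $T$ is a compact $R$-module. We take $N_T=T$, $v=a$ and $q=1$.
\end{proof}

\subsection{Noetherian algebras}\label{ss:noeth}

We return to $n\ge1$ and assume that $K_*R$ is left Noetherian. Put $P=K\otimes_ER$, and let $O$ be the commutative Noetherian ring $K_0R/(\text{nilpotents})$.

Fix a prime $\p\subset O$. By Corollary \ref{central}, we can choose $a_1,\dots,a_r\in Z(P)$, with $r\ge1$, whose images generate an ideal with radical $\p$. Let $T$ be the finite quotient killing them. For any exponents $j_i\ge1$, the support of $\bigotimes_iP/a_i^{j_i}$ consists of the geometric points of $T$.

\begin{lem}\label{exists}
Some geometric point of $R$ has kernel $\p$ on $O$.
\end{lem}

\begin{proof}
Let $R'$ be obtained by inverting the elements of $Z(P)$ which map outside $\p$. Then $K_*R'$ is left Noetherian. The ring $K_0R'$ is an extension of $O_\p$ by a nil ideal, so it is local, with the $a_i$ in its maximal ideal.

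Let $Q\neq0$ lie in the thick subcategory generated by $R'$. Then $K_*(Q\otimes P)$ is a nonzero finitely generated $K_*R'$-module. Since $a_i\in Z(P)$, multiplication by $a_i$ on the factor $P$ acts on it as the scalar $a_i$. By Nakayama's lemma, $Q\otimes P/a_i\ne0$. Inductively, the compact $R'$-module $R'\otimes\bigotimes_iP/a_i$ is nonzero. It has a point in its support by Lemma \ref{detect}, and this point has kernel $\p$.
\end{proof}

\begin{lem}\label{extend}
For every function $f$ on $X_T$, there are $q$ and $b\in K_0R$ with $b=f^q$ on $X_T$.
\end{lem}

\begin{proof}
Let $a\in Z(P)$, and let $Q$ lie in the thick subcategory generated by $R$. The module $\pi_*(P\otimes Q)$ is Noetherian, so $\ker a^{j}=\ker a^{j-1}$ on it for large $j$. The natural map $P/a^j\to P/a$ is multiplication by $a^{j-1}$ on the top copy of $\Sigma P$. For large $j$, it therefore carries $\pi_*(P/a^j\otimes Q)$ into the image of $\pi_*(P\otimes Q)$.

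Choose $j_r,j_{r-1},\dots,j_1$ in turn, applying this to $a=a_i$ and $Q=P^{\otimes(i-1)}\otimes\bigotimes_{l>i}P/a_l^{j_l}$. Put
\[ N=\bigotimes_iP/a_i^{j_i},\qquad N'=\bigotimes_iP/a_i. \]
Replacing the factors of $N$ by $P$ one at a time, we see that the image of $\pi_0N\to\pi_0N'$ is contained in the image of $\pi_0P^{\otimes r}$.

Theorem \ref{period} gives a self-map $v$ of $N$ realizing some $f^q$. Apply $v$ to the unit class $1\in\pi_0N$, and choose $w\in\pi_0P^{\otimes r}$ with the same image in $\pi_0N'$ as $v(1)$. Let $b\in K_0R$ be the image of $w$ under multiplication.

Let $y$ be a geometric point of $T$. After a field extension, $v_y$ is multiplication by a lift $c$ of $f(y)^q$. Since $a_i(y)=0$ for all $i$, the map $P_y^{\otimes r}\to N'_y$ is split injective. Hence $w_y=c\cdot1$, and $b(y)=f(y)^q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $x$ be a point as in Lemma \ref{exists}. By Lemma \ref{extend}, a function on $X_T$ which vanishes at $x$ has a power in $\p$, and so is zero. By induction on length, every finite quotient $T'$ of $T$ containing $x$ has $X_{T'}=X_T$.

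By Lemmas \ref{closure} and \ref{extend}, it follows that $\overline T_x$ has the same geometric points as $T$, and that the domain $K_0\overline T_x$ is a purely inseparable extension of $O/\p$. Thus the geometric points of $T_x$ are the geometric points of $R$ with kernel $\p$. Theorem \ref{res}, applied to $T$, identifies those defined over $L$ with the $k$-embeddings $O/\p\to L$. Letting $\p$ vary proves the first assertion.

Now suppose that $\pi_*R$ is Noetherian. Then $K_*R$ is a finitely generated $\pi_*R$-module, so it is left Noetherian. It suffices to show that $\pi_0R/\m\to O$ becomes an isomorphism after perfection.

Run the proof of Lemma \ref{extend} with $R$ in place of $P$ and $u_0,\dots,u_{n-1}$ in place of the $a_i$. Then $N$ is compact with full support, and $N'=K\otimes_ER$. For a function $f$ on $X_R$, we obtain $w\in\pi_0R$ whose image in $K_0R$ defines $f^q$. This gives surjectivity.

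For injectivity, let $c\in\pi_0R$ be non-nilpotent modulo $\m$. Choose a prime $\mathfrak q$ of $\pi_0R$ containing $\m$ but not $c$. By Nakayama's lemma, applied to each $u_i$ in turn, $(K_*R)_{\mathfrak q}\neq0$. So $c$ is not nilpotent in $K_0R$.
\end{proof}

\subsection{Examples}\label{ss:ex}

Let $k=L$ be algebraically closed. The first example shows that a ring map $K_0R\to L$ cannot replace the $\E_1$-map in Theorem \ref{A}. It also shows that in Theorem \ref{B} it is not enough for $K_0R$ to be Noetherian.

\begin{exm}
Let $Q$ be the localization of $E[\mathbb N^2]$ with $K_0Q=L[s,t]_{(s,t)}$, and put
\[ R=Q[s^{-1}]\times_{Q[(st)^{-1}]}Q[t^{-1}]. \]
The Mayer--Vietoris sequence gives $K_0R=L[s,t]_{(s,t)}$. This ring has exactly one $L$-point, the origin. But $R/s\otimes R/t=0$, so $s$ and $t$ cannot both vanish at a point of $R$. Thus $X_R(L)$ is empty.
\end{exm}

Injectivity in Theorem \ref{B} can fail even for compact algebras.

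\begin{exm}
Let $Q=E\{K^\vee\oplus\Sigma K^\vee\}$, with universal classes $s\in K_0Q$ and $c\in K_1Q$. Put $R=Q\mm sc$. The space $\Map(R,E(A))$ maps to $\Omega^\infty K(A)$, whose components are simply connected. The fiber over $s\in A$ is the fiber of multiplication by $s$ on $\Omega^{\infty+1}K(A)$. Hence
\[ X_R(A)=\{(s,t): s\in A,\ t\in A/s\}. \]
A function on $X_R$ gives an element of $L[s,t]^\sharp$ invariant under $t\mapsto t+s\tau$ for an indeterminate $\tau$. Such an element does not involve $t$. So the distinct points $(0,t)\in X_R(L)$ all induce the same map $K_0R\to L$.
\end{exm}

\section{The constructible spectrum}\label{s:spec}

We end with the space which indexes the decomposition in Theorem \ref{C}. It is compact Hausdorff, and \cite[\S A.5]{BSY} asks whether it is totally disconnected. Here $R$ need not be an $E$-algebra, and we work $T(n)$-locally.

\begin{prop}
For $n\geq1$ and every $T(n)$-local commutative ring spectrum $R$, the space $\CSpec(R)$ is profinite.
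\end{prop}

\begin{proof}
For a compact $R$-module $N$ and a geometric point $x\colon R\to E(L)$, put $d_N(x)=\dim_L(K_0N_x\oplus K_1N_x)$. It suffices to show that these functions are locally constant and separate points.

There is a map $z\colon R\to E(A)$, with $A$ absolutely flat, for which $\operatorname{Spec}A\to\CSpec(R)$ is surjective \cite[Theorem 5.1, Proposition 7.4, Lemma 7.12]{BSY}. This surjection of compact Hausdorff spaces is a quotient map. The $A$-modules $K_iN_z$ are finitely presented, since $A$ is coherent. They are therefore projective, and $d_N$ is locally constant.

Let $x\colon R\to E(L)$ and $y$ be inequivalent, so that $E(L)_y=0$ \cite[Corollary 7.3]{BSY}. Write the $R$-module $E(L)$ as a filtered colimit of compact modules $N_i$. For some $i$, the map $K_*(N_i)_x\to K_*E(L)_x$ is nonzero. For some transition map $\phi\colon N_i\to N_j$, we then have $K_*\phi_y=0$ and $K_*\phi_x\ne0$. The rank of $K_*\phi$ at a point is $\frac12(d_{N_i}+d_{N_j}-d_{\mathrm{cofib}\,\phi})$. So one of these three functions separates $x$ from $y$.
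\end{proof}

\begin{rmk}
For an $E$-algebra $R$, two geometric points lying in the same finite quotients are equivalent, by Lemma \ref{closure} and Theorem \ref{res}. By Proposition \ref{koszul}, supports of compact modules therefore already separate the points of $\CSpec(R)$. This is a form of Balmer's nerves of steel condition, for which we claim no priority. The rational case is due to Hyslop \cite{H}, and \cite{BHR} reports work in progress at finite height by Burklund and by Chedalavada.
\end{rmk}

\begin{thebibliography}{MNN}
\bibitem[BHR]{BHR} T. Barthel, L. Hyslop and M. Ramzi, \emph{Geometric points in tensor triangular geometry}, arXiv:2603.25664.
\bibitem[BS]{BS} B. Bhatt and P. Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017).
\bibitem[BSY]{BSY} R. Burklund, T. M. Schlank and A. Yuan, \emph{The chromatic Nullstellensatz}, arXiv:2207.09929. Numbering follows the July 2022 version.
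\bibitem[BuS]{BuS} R. Burklund and V. Subramanian, \emph{Fixed points via tilting}, arXiv:2611.01985.
\bibitem[HS]{HS} M. J. Hopkins and J. H. Smith, \emph{Nilpotence and stable homotopy theory II}, Ann. of Math. 148 (1998).
\bibitem[H]{H} L. Hyslop, \emph{A nilpotence theorem for rational rigid 2-rings of moderate growth}, arXiv:2605.24637.
\bibitem[HA]{HA} J. Lurie, \emph{Higher algebra}, 2017.
\bibitem[HTT]{HTT} J. Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.
\bibitem[M16]{M16} A. Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. 291 (2016).
\bibitem[M17]{M17} A. Mathew, \emph{Residue fields for a class of rational $\mathbf E_\infty$-rings and applications}, J. Pure Appl. Algebra 221 (2017); arXiv:1406.4947.
\bibitem[MNN]{MNN} A. Mathew, N. Naumann and J. Noel, \emph{Nilpotence and descent in equivariant stable homotopy theory}, Adv. Math. 305 (2017).
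\bibitem[Q]{Q} D. Quillen, \emph{The spectrum of an equivariant cohomology ring I}, Ann. of Math. 94 (1971).
\bibitem[R]{R} F. Riedel, \emph{Nilpotence phenomena over $\E_\infty$-rings in positive characteristic}, arXiv:2508.12462.
\end{thebibliography}

\end{document}
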